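\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\partial\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\HH}{\mathcal H}
\newcommand{\di}{\,\mathrm d}
\newcommand{\anglim}{\angle\lim}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\interior}{int}

\title[Generators with prescribed boundary fixed points]{Value regions for
infinitesimal generators with prescribed boundary fixed points:\\
an elementary approach}
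\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37C10, 30C35; Secondary 30D05, 30C80}
\keywords{One-parameter semigroup; infinitesimal generator; boundary regular
fixed point; spectral value; value region; Herglotz measure; extreme point}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Contreras, D\'{\i}az-Madrigal and
Gumenyuk on sharp value regions for infinitesimal generators in the unit
disk with prescribed boundary regular fixed points, including all cases of
equality. In place of Krein\,--\,Milman Theory we use two facts about a
positive measure: neither an atom nor the integral of a unimodular function
can exceed the total mass in modulus. We also complete their description of
the extreme points of this class of generators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A one-parameter semigroup of holomorphic self-maps of the unit disk
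$\D:=\{z\in\C:|z|<1\}$ may have many fixed points on the boundary, and these
restrict its behaviour inside the disk. Inequalities of this kind go back,
for a single self-map, to Cowen and Pommerenke~\cite{CP}. For semigroups
they were studied, e.g., in \cite{CDP,EST,Gor,GK}; see \cite{BCD} for the
general theory.

Contreras, D\'{\i}az-Madrigal and Gumenyuk~\cite{CDG} considered generators
$G$ with a given Denjoy\,--\,Wolff point and finitely many given repelling
fixed points. They found the exact value regions relating $G(0)$ to the
behaviour of $G$ at the Denjoy\,--\,Wolff point, together with the extremal
generators. Their proof combines a representation formula, originally due
to Goryainov~\cite{Gor}, with the Krein\,--\,Milman Theorem and the known
extreme points of the Carath\'eodory class. When the Denjoy\,--\,Wolff point
is on the boundary, it also needs a study of contact points of Herglotz
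functions, two semicontinuity results, and Winkler's theorems~\cite{Win} on
non-compact moment sets.

In this paper we prove the same theorems without these tools. Repelling
fixed points are the atoms of the Herglotz measure associated with $1/G$.
Once the prescribed masses are subtracted, an arbitrary positive measure
remains, and $G(0)$ determines its total mass. Each functional to be
estimated is then expressed through an atom or through the integral of a
unimodular function. In the hyperbolic case, which is the hardest one
in~\cite{CDG}, this happens after taking a reciprocal a second time.

Several ingredients come from earlier work. Elin, Shoikhet and
Tarkhanov~\cite{EST} split off from $1/G$ one term for each fixed point and
noted that reciprocals of spectral values add up. The reduction to Herglotz
functions with a given value at the origin is taken from~\cite{CDG}. That
paper also uses reciprocals of Herglotz functions at contact points, but
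for an auxiliary purpose. Our two lemmas are classical, being forms of the
lemmas of Julia and Schwarz. What we add is the observation that they
already give all the value regions and all the extremal generators.

Sect.\,\ref{S_prelim} recalls the three standard theorems that we use, and
Sect.\,\ref{S_main} summarizes the results. The two lemmas are proved in
Sect.\,\ref{S_Herglotz}. Sect.\,\ref{S_gen} contains the full statements
and their proofs. Its last subsection, on extreme points, is not needed for
the value regions. We do not revisit the application to Loewner Theory in
\cite[Sect.\,7]{CDG}. Numbered references to~\cite{CDG} follow the arXiv
version.

\section{Preliminaries}\label{S_prelim}

\subsection{The Riesz\,--\,Herglotz formula}
A \emph{Herglotz function} is a holomorphic function $p:\D\to\C$ with
$\Re p\ge0$. By the Open Mapping Theorem, if $\Re p$ vanishes at some point,
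then $p$ is an imaginary constant. In particular, if $p\not\equiv0$, then
$p$ has no zeros and $1/p$ is again a Herglotz function. Put
\[
K_s(z):=\frac{s+z}{s-z},\qquad s\in\T.
\]

\begin{result}[{see e.g. \cite[\S1.9]{Dur}}]\label{TH_RH}
The formula
\[
p(z)=i\gamma+\int_{\T}K_s(z)\di\mu(s),\qquad z\in\D,
\]
is a one-to-one correspondence between Herglotz functions $p$ and pairs
consisting of a number $\gamma\in\R$ and a finite positive Borel
measure $\mu$ on $\T$.
\end{result}

We write $\mu_p$ for this measure. Note that $p(0)=\mu_p(\T)+i\gamma$.

\subsection{One-parameter semigroups}
A \emph{one-parameter semigroup} is a family $(\phi_t)_{t\ge0}$ of
holomorphic self-maps of $\D$, continuous in $t$, such that
$\phi_0=\mathrm{id}$ and $\phi_{s+t}=\phi_s\circ\phi_t$. It is the flow of a
unique holomorphic vector field $G$, its \emph{infinitesimal generator}. For
$\tau\in\overline\D$, let $\Gen_\tau$ consist of $G\equiv0$ and the
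generators of all non-trivial semigroups with Denjoy\,--\,Wolff point
$\tau$.

\begin{result}[Berkson and Porta \cite{BP}]\label{TH_BP}
A function $G$ belongs to $\Gen_\tau$ if and only if
$G(z)=(\tau-z)(1-\overline\tau z)h(z)$ for some Herglotz function $h$.
\end{result}

A point $\sigma\in\T$ is a \emph{boundary regular fixed point} (BRFP) of
$(\phi_t)$ if every $\phi_t$ has angular limit $\sigma$ and a finite angular
derivative at $\sigma$.

\begin{result}[{\cite[Theorem~1]{CDP}}]\label{TH_CDP}
A point $\sigma\in\T$ is a BRFP of the semigroup generated by $G$ if and
only if the angular limit $\lambda:=\anglim_{z\to\sigma}G(z)/(\sigma-z)$
exists and is finite. In this case $\lambda\in\R$ and
$\phi_t'(\sigma)=e^{-\lambda t}$ for all $t\ge0$.
\end{result}

This number $\lambda$ is the \emph{spectral value} at $\sigma$. The spectral
value at the Denjoy\,--\,Wolff point $\tau$ is denoted by $\lambda(G)$. It
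is the above limit with $\sigma=\tau$ if $\tau\in\T$, and it is $-G'(\tau)$
if $\tau\in\D$. For $\tau\in\T$ and $G\not\equiv0$ we also consider the
quantity
\[
\beta(G):=\anglim_{z\to\tau}\frac{(\tau-z)^3}{\tau^2G(z)},
\]
which is of interest for parabolic semigroups, i.e. when $\lambda(G)=0$.

\section{Main results}\label{S_main}

Fix a set $F=\{\sigma_1,\dots,\sigma_n\}\subset\T$ of $n\ge1$ distinct
points, a point $\tau\in\overline\D\setminus F$, and
$\Lambda=(\lambda_1,\dots,\lambda_n)\in(-\infty,0)^n$. Let
$\Gen_\tau(F,\Lambda)$ be the class of all $G\in\Gen_\tau$ for which every
$\sigma_k$ is a BRFP with spectral value in $[\lambda_k,0]$. Set
\begin{gather*}
\alpha_k:=\frac{|\tau-\sigma_k|^2}{2|\lambda_k|},\qquad
p_0:=\sum_{k=1}^n\alpha_kK_{\sigma_k},\\
A:=\sum_{k=1}^n\alpha_k,\qquad
B:=\sum_{k=1}^n\frac{\Im(\overline\sigma_k\tau)}{|\lambda_k|},\qquad
S:=\sum_{k=1}^n\frac1{|\lambda_k|}.
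\end{gather*}
By Theorem~\ref{TH_rep}, the non-zero elements of $\Gen_\tau(F,\Lambda)$ are
exactly the functions
\begin{equation}\label{EQ_Gp}
G_p(z):=\frac{(\tau-z)(1-\overline\tau z)}{p(z)+p_0(z)},
\end{equation}
where $p$ is a Herglotz function.

Let $G$ be such a generator and let $\lambda:=\lambda(G)$. If $\tau\ne0$,
then $\ell:=\tau/G(0)-A$ satisfies $\Re\ell\ge0$. For $0<|\tau|<1$ we have
\begin{equation}\label{EQ_m1}
\left|\frac{1-|\tau|^2}{\lambda}-p_0(\tau)
-\frac{1+|\tau|^2}{1-|\tau|^2}\Re\ell-i\Im\ell\right|
\le\frac{2|\tau|}{1-|\tau|^2}\Re\ell,
\end{equation}
and for $\tau=0$,
\begin{equation}\label{EQ_m2}
\left|\frac{G''(0)}{2\lambda^2}
-\sum_{k=1}^n\frac{\overline\sigma_k}{|\lambda_k|}\right|
\le2\Re\frac1\lambda-S.
\end{equation}
For $\tau\in\T$ we have $0\le\beta(G)\le2\Re\ell$ and, if $\lambda>0$,
\begin{equation}\label{EQ_m3}
2\Big(\frac1\lambda-S\Big)\Re\ell\ \ge\ |\ell+iB|^2.
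\end{equation}

These inequalities are sharp. The exact value regions behind them, with the
extremal generators, are given in Theorems~\ref{TH_int}\,--\,\ref{TH_beta}.
These are Theorems 6.4, 6.5, 6.8 and 6.11 of~\cite{CDG}, while
Theorem~\ref{TH_rep} is \cite[Theorem~6.1]{CDG}. Finally,
Theorem~\ref{TH_extr} contains Theorems 6.12 and 6.16 of~\cite{CDG} and adds
the converse to the former.

\begin{remark}
Two formulas in the summary \cite[Sect.\,3]{CDG} contain misprints, which do
not affect the theorems of that paper. By~\eqref{EQ_m1}, the constants in
its formula~(3.3) should be $(1\mp|\tau|)/(1\pm|\tau|)$. By~\eqref{EQ_m3},
the number $B$ in its formula~(3.6) should be $B+\Im(\tau/G(0))$.
\end{remark}

\section{Herglotz functions}\label{S_Herglotz}

\begin{lemma}\label{LM_atom}
For every Herglotz function $p$ and every $\sigma\in\T$,
\[
p^\star(\sigma):=\anglim_{z\to\sigma}(1-\overline\sigma z)p(z)
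=2\mu_p(\{\sigma\}).
\]
\end{lemma}

\begin{proof}
We have $|(1-\overline\sigma z)K_s(z)|\le2|\sigma-z|/(1-|z|)$, which is
bounded in each Stolz angle at $\sigma$. As $z\to\sigma$, the function
$(1-\overline\sigma z)K_s(z)$ tends to $2$ if $s=\sigma$ and to $0$
otherwise. Apply dominated convergence in Theorem~\ref{TH_RH}.
\end{proof}

For $\Re\ell\ge0$, let $\HH_\ell$ be the convex set of all Herglotz
functions with $p(0)=\ell$. By Theorem~\ref{TH_RH}, the map $p\mapsto\mu_p$
is a bijection of $\HH_\ell$ onto the positive measures of mass $\Re\ell$.
The measure concentrated at a point $s\in\T$ corresponds to
\begin{equation}\label{EQ_pls}
p_{\ell,s}(z):=K_s(z)\Re\ell+i\Im\ell=\frac{\ell s+\overline\ell z}{s-z}.
\end{equation}
If $\Re\ell=0$, this is the constant $\ell$, the only element of $\HH_\ell$.

\begin{lemma}\label{LM_mass}
Let $x:=\Re\ell\ge0$, let $\sigma\in\T$, and let $u$ be a homeomorphism of
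$\T$ onto itself.
\begin{itemize}
\item[(A)] The range of $p\mapsto p^\star(\sigma)$ on $\HH_\ell$ is
$[0,2x]$. The value $2x$ is attained only by $p_{\ell,\sigma}$.
\item[(B)] The range of $p\mapsto\int u\di\mu_p$ on $\HH_\ell$ is the disk
$\{w:|w|\le x\}$. The boundary point $xu(\sigma)$ is attained only by
$p_{\ell,\sigma}$.
\end{itemize}
\end{lemma}

\begin{proof}
Both maps are affine, so both ranges are convex.

(A) We have $0\le\mu_p(\{\sigma\})\le x$. The lower bound is attained by
$p\equiv\ell$, and the upper bound exactly when $\mu_p$ is concentrated
at $\sigma$.

(B) Clearly $|\int u\di\mu_p|\le x$, and $p_{\ell,\sigma}$ gives the value
$xu(\sigma)$. Hence the range is the whole disk. If
$\int u\di\mu_p=xu(\sigma)$, then $\int|u-u(\sigma)|^2\di\mu_p=2x-2x=0$, so
$\mu_p$ is concentrated at $\sigma$.
\end{proof}

\section{Infinitesimal generators with prescribed boundary regular fixed
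points}\label{S_gen}

We keep the notation of Sect.\,\ref{S_main}. Since
$K_s(\tau)=\big(1-|\tau|^2+2i\Im(\overline s\tau)\big)/|s-\tau|^2$, we have
\begin{equation}\label{EQ_p0}
p_0(0)=A,\qquad p_0(\tau)=\tfrac12(1-|\tau|^2)S+iB.
\end{equation}

\subsection{Representation formula}

\begin{theorem}\label{TH_rep}
The map $p\mapsto G_p$ defined by~\eqref{EQ_Gp} is a bijection of the set of
all Herglotz functions onto $\Gen_\tau(F,\Lambda)\setminus\{0\}$. The
spectral value of $G_p$ at $\sigma_k$ equals $\lambda_k$ if and only if
$p^\star(\sigma_k)=0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{TH_BP}, the non-zero elements of $\Gen_\tau$ are the
functions $G(z)=(\tau-z)(1-\overline\tau z)/P(z)$, where $P\not\equiv0$ is a
Herglotz function. For $\sigma\in\T$ we have
\begin{equation}\label{EQ_factor}
(\tau-\sigma)(1-\overline\tau\sigma)=-\sigma|\tau-\sigma|^2,
\end{equation}
so Lemma~\ref{LM_atom} gives
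\[
\anglim_{z\to\sigma_k}\frac{\sigma_k-z}{G(z)}
=-\frac{2\mu_P(\{\sigma_k\})}{|\tau-\sigma_k|^2}
=\frac{\mu_P(\{\sigma_k\})}{\alpha_k\lambda_k}.
\]
By Theorem~\ref{TH_CDP}, $\sigma_k$ is therefore a BRFP with spectral value
in $[\lambda_k,0]$ if and only if $\mu_P(\{\sigma_k\})\ge\alpha_k$, and
equality corresponds to the spectral value $\lambda_k$. These $n$
inequalities say that $\mu_P-\mu_{p_0}$ is a positive measure, i.e. that
$p:=P-p_0$ is a Herglotz function. Equality in the $k$-th one says that
$\mu_p(\{\sigma_k\})=0$.
\end{proof}

By Montel's Theorem, any sequence of Herglotz functions has a subsequence
converging locally uniformly to a Herglotz function or to $\infty$. In the
latter case the generators $G_p$ tend to $0$. Hence $\Gen_\tau(F,\Lambda)$
is compact.

Suppose that $\tau\ne0$. Then $G_p(0)=\tau/(p(0)+A)$. Put
\[
Z:=\{\zeta:|2A\zeta/\tau-1|\le1\},\qquad \ell_\zeta:=\tau/\zeta-A.
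\]
For $\zeta\ne0$, we have $\Re\ell_\zeta\ge0$ if and only if $\zeta\in Z$,
with equality exactly on $\partial Z$. Thus $G(0)$ ranges over the disk $Z$,
the value $0$ is taken only by $G\equiv0$, and for $\zeta\in Z\setminus\{0\}$,
\begin{equation}\label{EQ_fibre}
G_p(0)=\zeta\quad\Longleftrightarrow\quad p\in\HH_{\ell_\zeta}.
\end{equation}
We write $G_{\zeta,s}$ for $G_p$ with $p=p_{\ell_\zeta,s}$. If
$\zeta\in\partial Z\setminus\{0\}$, this function does not depend on $s$ and
is the only generator in the class with $G(0)=\zeta$.

\subsection{Elliptic semigroups}

For $\tau\in\D$, differentiation of~\eqref{EQ_Gp} gives
\begin{equation}\label{EQ_lambda}
\frac{1-|\tau|^2}{\lambda(G_p)}=p(\tau)+p_0(\tau).
\end{equation}

\begin{theorem}\label{TH_int}
Let $0<|\tau|<1$. The value region
$V:=\{(G(0),\lambda(G)):G\in\Gen_\tau(F,\Lambda)\}$ consists of $(0,0)$ and
all pairs $(\zeta,\omega)$ with $\zeta\in Z\setminus\{0\}$, $\omega\ne0$ and
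\begin{equation}\label{EQ_disk}
\left|\frac{1-|\tau|^2}{\omega}-a_\zeta\right|
\le\frac{2|\tau|}{1-|\tau|^2}\Re\ell_\zeta,
\end{equation}
where
\[
a_\zeta:=\frac{1+|\tau|^2}{1-|\tau|^2}\Re\ell_\zeta+i\Im\ell_\zeta+p_0(\tau).
\]
For fixed $\zeta$, these $\omega$ fill a closed disk, which is a single point
if $\zeta\in\partial Z$. Each boundary point of $V$ is attained by exactly
one generator in the class, namely $G\equiv0$ or one of the $G_{\zeta,s}$.
\end{theorem}

\begin{proof}
The Moebius map $u(s):=(1-\overline\tau s)/(s-\tau)$ takes $\T$ onto itself,
and
\[
(1-|\tau|^2)K_s(\tau)=1+|\tau|^2+2\tau u(s).
\]
Integrating against $\mu_p$ and using~\eqref{EQ_lambda}, we obtain for
$p\in\HH_{\ell_\zeta}$,
\[
\frac{1-|\tau|^2}{\lambda(G_p)}
=a_\zeta+\frac{2\tau}{1-|\tau|^2}\int_{\T}u\di\mu_p.
\]
By Lemma~\ref{LM_mass}\,(B), these values fill the disk
in~\eqref{EQ_disk}, and each point of its boundary comes from exactly one
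$p$, of the form $p_{\ell_\zeta,s}$. By~\eqref{EQ_lambda} this disk lies in
the open right half-plane, so the corresponding $\omega$ also fill a disk.
In view of~\eqref{EQ_fibre}, this gives the description of $V$.

The set $V$ is closed because the class is compact. A pair for
which~\eqref{EQ_disk} is strict is interior to $V$ by continuity. Hence a
boundary point either is $(0,0)$ or gives equality in~\eqref{EQ_disk}, and
the last assertion follows.
\end{proof}

For $\tau=0$ we have $G(0)=0$, and $G''(0)$ is considered instead. Put
\[
\Omega:=\{\omega:|\omega-1/S|\le1/S\},\qquad\hat\ell_\omega:=1/\omega-S/2.
\]
For $\omega\neq0$, we have $\Re\hat\ell_\omega\ge0$ if and only if
$\omega\in\Omega$, with equality exactly on $\partial\Omega$.

\begin{theorem}\label{TH_zero}
The value region $\{(G''(0),\lambda(G)):G\in\Gen_0(F,\Lambda)\}$ consists of
$(0,0)$ and all pairs $(\zeta,\omega)$ with $\omega\in\Omega\setminus\{0\}$
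and
\[
\left|\frac{\zeta}{2\omega^2}
-\sum_{k=1}^n\frac{\overline\sigma_k}{|\lambda_k|}\right|
\le2\Re\frac1\omega-S.
\]
Each of its boundary points is attained by exactly one generator in the
class, namely $G\equiv0$ or $G_p$ with $p=p_{\hat\ell_\omega,s}$ for some
$s\in\T$.
\end{theorem}

\begin{proof}
By~\eqref{EQ_p0} and~\eqref{EQ_lambda}, $\lambda(G_p)=\omega$ if and only if
$p\in\HH_{\hat\ell_\omega}$. Since $G_p(z)=-z/(p(z)+p_0(z))$ and
$K_s'(0)=2\overline s$, for such $p$ we have
\[
\frac{G_p''(0)}{2\omega^2}=p_0'(0)+p'(0)
=\sum_{k=1}^n\frac{\overline\sigma_k}{|\lambda_k|}
+2\int_{\T}\overline s\di\mu_p(s).
\]
Apply Lemma~\ref{LM_mass}\,(B) with $u(s):=\overline s$. As in the previous
proof, the region is closed and the pairs giving strict inequality are
interior, so the lemma also yields the assertion on boundary points.
\end{proof}

\subsection{Non-elliptic semigroups}

Now let $\tau\in\T\setminus F$. Then $p_0$ is holomorphic at $\tau$ and
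$p_0(\tau)=iB$. Moreover, $-\tau K_s'(\tau)=2/|s-\tau|^2$ for $s\ne\tau$, so
\begin{equation}\label{EQ_R}
R(z):=\frac{p_0(z)-iB}{1-\overline\tau z}\ \longrightarrow\
-\tau p_0'(\tau)=S\quad\text{as }z\to\tau.
\end{equation}
For $\zeta\in Z\setminus\{0\}$ put $w_\zeta:=\ell_\zeta+iB$. Since
$A-iB=\sum_k(1-\overline\sigma_k\tau)/|\lambda_k|$, we have $w_\zeta=0$
exactly when $1/\overline\zeta=\sum_k(\tau-\sigma_k)/|\lambda_k|$.

\begin{theorem}\label{TH_hyp}
Let $\tau\in\T\setminus F$. The value region
$\{(G(0),\lambda(G)):G\in\Gen_\tau(F,\Lambda)\}$ equals
$\{(\zeta,\omega):\zeta\in Z,\ \omega\in I_\zeta\}$, where $I_0=\{0\}$ and,
for $\zeta\ne0$:
\begin{itemize}
\item[(i)] if $w_\zeta=0$, then $I_\zeta=\{1/S\}$;
\item[(ii)] if $w_\zeta\ne0$, then $I_\zeta=[0,\omega_\zeta]$ with
\[
\omega_\zeta:=\frac{2\Re w_\zeta}{|w_\zeta|^2+2S\Re w_\zeta};
\]
in particular, $I_\zeta=\{0\}$ if in addition $\zeta\in\partial Z$.
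\end{itemize}
For $\zeta\in\interior Z$, the pair $(\zeta,\omega_\zeta)$ is attained only
by $G_{\zeta,s}$ with $s=-\tau\overline{w_\zeta}/w_\zeta$. This is the only
$s\in\T$ for which the denominator $p_{\ell_\zeta,s}+p_0$ vanishes at $\tau$.
\end{theorem}

\begin{proof}
Fix $\zeta\in Z\setminus\{0\}$ and write $w:=w_\zeta$. As $p$ runs over
$\HH_{\ell_\zeta}$, the function $q:=p+iB$ runs over $\HH_w$, and
\[
\frac{G_p(z)}{\tau-z}=\frac{1-\overline\tau z}{q(z)+(1-\overline\tau z)R(z)}.
\]
If $w=0$, then $q\equiv0$ and $\lambda(G_p)=1/S$ by~\eqref{EQ_R}.

If $w\ne0$, then $1/q$ runs over the whole of $\HH_{1/w}$. Dividing the
numerator and the denominator by $q$ and letting $z\to\tau$
non-tangentially, we get
\begin{equation}\label{EQ_key}
\lambda(G_p)=\frac{m}{1+Sm},\qquad m:=(1/q)^\star(\tau).
\end{equation}
By Lemma~\ref{LM_mass}\,(A), $m$ fills the interval $[0,2\Re(1/w)]$. Since
$m/(1+Sm)$ is strictly increasing in $m$, the values $\lambda(G_p)$ fill
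$[0,\omega_\zeta]$. By the same lemma, the maximum is attained only for
$1/q=p_{1/w,\tau}$. By~\eqref{EQ_pls}, this means that
\[
q(z)=\frac{|w|^2(\tau-z)}{\overline w\tau+wz}=p_{w,s}(z),\qquad
s=-\tau\overline w/w,
\]
i.e. $p=p_{\ell_\zeta,s}$. Finally, if $\Re w>0$, then for any $s\in\T$ the
denominator $p_{\ell_\zeta,s}+p_0$ takes at $\tau$ the value
$(ws+\overline w\tau)/(s-\tau)$, which vanishes only for the above $s$.
\end{proof}

\begin{theorem}\label{TH_beta}
Let $\tau\in\T\setminus F$. The value region
$\{(G(0),\beta(G)):G\in\Gen_\tau(F,\Lambda),\ G\not\equiv0\}$ equals
\[
\{(\zeta,b):\zeta\in Z\setminus\{0\},\ 0\le b\le2\Re\ell_\zeta\}.
\]
The pair $(\zeta,2\Re\ell_\zeta)$ is attained only by $G_{\zeta,\tau}$.
\end{theorem}

\begin{proof}
Since $(\tau-z)^3/(\tau^2G_p(z))=(1-\overline\tau z)(p(z)+p_0(z))$, we have
$\beta(G_p)=p^\star(\tau)$. Apply~\eqref{EQ_fibre} and
Lemma~\ref{LM_mass}\,(A).
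\end{proof}

The bounds for $\lambda(G)$ alone, see \cite{EST} and
\cite[Corollary~6.9]{CDG}, can be read off from the same formulas.

\begin{corollary}
If $\tau\in\D$, the range of $\lambda(G)$ on $\Gen_\tau(F,\Lambda)$ is
$\Omega$. Each point of $\partial\Omega$ is attained only once, by
$G\equiv0$ or by $G_p$ with $p$ an imaginary constant. In particular,
$\Re\lambda(G)\le2/S$. If $\tau\in\T\setminus F$, then $\lambda(G)\le1/S$.
In both inequalities, equality holds exactly for $G_p$ with $p\equiv-iB$.
\end{corollary}

\begin{proof}
For $\tau\in\D$, formulas \eqref{EQ_p0} and~\eqref{EQ_lambda} give
$1/\lambda(G_p)=S/2+(p(\tau)+iB)/(1-|\tau|^2)$. Here $p(\tau)$ fills the
closed right half-plane, and it is purely imaginary only for constant $p$.
For $\tau\in\T$, formula~\eqref{EQ_key} gives $\lambda(G_p)<1/S$ unless
$q\equiv0$.
\end{proof}

\subsection{Extreme points}

Let $\Gen_\tau(F)$ be the class of all $G\in\Gen_\tau$ for which every
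$\sigma_k$ is a BRFP and the moduli of the spectral values at these points
have sum at most $1$. For a Herglotz function $h$, let
$N(h)\in\{0,1,\dots,\infty\}$ be the number of points in the support of
$\mu_h$.

\begin{theorem}\label{TH_extr}
Let $\tau\in\overline\D\setminus F$.
\begin{itemize}
\item[(A)] The generator $G_p$ is an extreme point of $\Gen_\tau(F,\Lambda)$
if and only if $N(p)\le n-1$.
\item[(B)] A generator $G\not\equiv0$ is an extreme point of $\Gen_\tau(F)$
if and only if it has the form~\eqref{EQ_Gp} with $p$ an imaginary constant
and with some $\Lambda\in(-\infty,0)^n$ satisfying $\sum_k|\lambda_k|=1$.
\end{itemize}
\end{theorem}

The ``if'' part of (A) is not in~\cite{CDG}. We perturb a measure by bounded
densities, a standard device (cf.~\cite{Dou}), and count dimensions as in
\cite[Theorem~6.12]{CDG}. Formula~\eqref{EQ_dk} below is of a well-known
type, see \cite[Chapter~VI]{Sar}. The analogous problem for interpolation at
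interior points was studied by Heins~\cite{Hei}.

\begin{proof}
For a Herglotz function $h$, the number $N(h)$ is finite if and only if $h$
is rational and purely imaginary on $\T$ away from its poles. (For the
``if'' part, recall that $\mu_h$ is the weak-$*$ limit of
$\Re h(rs)\,|\mathrm ds|/2\pi$ as $r\to1^-$.) In this case $N(h)=\deg h$.
Hence $N(1/h)=N(h)$ whenever $h\not\equiv0$.

Identify $G(z)=(\tau-z)(1-\overline\tau z)h(z)$ with $h$. By
Theorem~\ref{TH_CDP} and~\eqref{EQ_factor}, $\sigma_k$ is a BRFP if and only
if $d_k(h):=\anglim_{z\to\sigma_k}h(z)/(1-\overline\sigma_kz)$ exists and is
finite. The spectral value is then $-|\tau-\sigma_k|^2d_k(h)$.

Fix $h\not\equiv0$ in either class, and let $E$ be the real vector space of
the functions
\[
v(z)=i\gamma+\int_{\T}K_s(z)g(s)\di\mu_h(s),\qquad
\gamma\in\R,\quad g\in L^\infty(\mu_h;\R).
\]
By Theorem~\ref{TH_RH} and the Radon\,--\,Nikodym Theorem, $\dim E=N(h)+1$,
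and $v\in E$ if and only if $h\pm\varepsilon v$ are Herglotz functions for
small $\varepsilon>0$. Fatou's Lemma gives
\[
2\int_{\T}\frac{\di\mu_h(s)}{|s-\sigma_k|^2}
\le\lim_{r\to1^-}\frac{\Re h(r\sigma_k)}{1-r}=d_k(h)<\infty.
\]
In a Stolz angle at $\sigma_k$ we have $|s-\sigma_k|\le C|s-z|$ for all
$s\in\T$, and
\[
\frac{K_s(z)-K_s(\sigma_k)}{1-\overline\sigma_kz}
=\frac{-2s\sigma_k}{(s-z)(s-\sigma_k)}.
\]
By dominated convergence, every $v\in E$ therefore has an angular limit
$v(\sigma_k)\in i\R$, and
\begin{equation}\label{EQ_dk}
d_k(v):=\anglim_{z\to\sigma_k}\frac{v(z)-v(\sigma_k)}{1-\overline\sigma_kz}
=2\int_{\T}\frac{g(s)\di\mu_h(s)}{|s-\sigma_k|^2}\in\R.
\end{equation}

(A) Let $h=1/(p+p_0)$. By Theorem~\ref{TH_rep}, the spectral value at
$\sigma_k$ equals $\lambda_k$ exactly for $k$ in
$J:=\{k:\mu_p(\{\sigma_k\})=0\}$. Also $N(h)=N(p+p_0)=N(p)+|J|$. The
function $h$ fails to be extreme if and only if some $v\in E\setminus\{0\}$
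satisfies the $n+|J|$ real linear conditions
\[
v(\sigma_k)=0\quad(1\le k\le n),\qquad d_k(v)=0\quad(k\in J).
\]
If $N(p)\ge n$, then $\dim E>n+|J|$, so such a $v$ exists. If $N(p)<n$, any
solution $v$ is rational of degree at most $N(h)<n+|J|$. It has at least
$n+|J|$ zeros counted with multiplicity, so $v\equiv0$.

(B) Let $\Lambda$ consist of the spectral values of $G$, which are negative
by the proof of Theorem~\ref{TH_rep}. If $\sum_k|\lambda_k|<1$, then
$(1\pm\varepsilon)G\in\Gen_\tau(F)$ and $G$ is not extreme. Suppose that the
sum equals $1$. By Theorem~\ref{TH_rep}, $h=1/(p+p_0)$ with $|J|=n$, so
$N(h)=N(p)+n$. Now $h$ fails to be extreme if and only if some
$v\in E\setminus\{0\}$ satisfies the $n+1$ conditions
\[
v(\sigma_k)=0\quad(1\le k\le n),\qquad
\sum_{k=1}^n|\tau-\sigma_k|^2d_k(v)=0.
\]
If $N(p)\ge1$, then $\dim E>n+1$, so such a $v$ exists. If $N(p)=0$, i.e.
$p$ is an imaginary constant, then the zeros of the rational function $h$
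are the $\sigma_k$, and they are simple. A solution $v$ vanishes at these
points, and its poles are simple and lie among those of $h$. Thus $v/h$ has
no poles on the Riemann sphere and equals a constant $c$. The last condition
reads $c\sum_k|\lambda_k|=0$, so $v\equiv0$.
\end{proof}

\end{document}
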